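\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\N}{\mathcal{N}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mq}{m_\text{q}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arccoth}{arccoth}

\title{\bf D7-branes in the $\N=2^*$ gravity background\\ to all orders in the adjoint mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the action of a D7-brane probe in the gravity dual of the $\N=2^*$ theory is exactly an $\Omega$-deformed Born-Infeld action. This gives the supersymmetric embedding in closed form for every complex quark mass away from the D3-brane sources, in the Pilch-Warner solution and in its Coulomb branch generalizations. The embedding preserves eight supercharges, minimizes the energy and has no quark condensate. The complete bosonic meson spectrum reduces to one scalar eigenvalue problem and obeys an exact sum rule. In the Pilch-Warner vacuum we bound all meson masses from both sides, show that the gap closes precisely at the enhan\c{c}on, and find a logarithmic correction to the lightest mass for heavy quarks.
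\end{abstract}

\section{Introduction}

According to the AdS/CFT correspondence \cite{Maldacena}, type IIB supergravity on $\text{AdS}_5\times\text{S}^5$ with radius $R$ describes $\N=4$ Yang-Mills theory with gauge group $SU(N)$, when both $N$ and the 't Hooft coupling $\lambda=4\pi g_\text{s}N=R^4/\alpha'^2$ are large. Two modifications bring this theory closer to QCD. Quarks are introduced by D7-brane probes \cite{KK}, whose normal modes are the mesons \cite{KMMW}. Conformal symmetry is broken by masses for the adjoint fields, which are dual to $3$-form flux \cite{PS}. A mass $m$ for the adjoint hypermultiplet gives the $\N=2^*$ theory. We take $m$ real, and the phase of the quark mass $\mq$ is then a physical parameter.

Apreda, Erdmenger, L\"ust and Sieg \cite{AELS} combined the two modifications at order $m^2$. They constructed embeddings for two phases of $\mq$ and found no quark condensate. For one scalar meson they obtained numerically $M^2=b\,\mq^2+c$. Sieg \cite{Sieg} treated general masses at the same order.

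A background that is exact in $m$ is due to Pilch and Warner \cite{PW1,PW2}. D7-branes were studied in it in \cite{ESW,AJ}. The strongest result known to us is that of Chen-Lin and Dekel \cite{CD}, who supplied a Wess-Zumino term missing in \cite{AJ} and found an exact $\kappa$-symmetric embedding. It covers the one axis in the $\mq$ plane on which the pullback of $B$ vanishes. They left open the meson spectrum, and also whether the condensate vanishes at finite $\mq$.

Here we solve the problem for complex $\mq$, in a class of Coulomb branch backgrounds that includes those of \cite{PW1,PW2}. In section 2 we find a coordinate $Y$ in which these backgrounds become simple. In section 3 we rewrite the nonlinear probe action and show that the supersymmetric embedding is $Y=2\pi\alpha'\mq$, with vanishing condensate. In section 4 we show that all bosonic mesons have $M^2=\Lambda+n^2m^2$, where $n$ is a $U(1)$ charge and $\Lambda$ is an eigenvalue of a single scalar operator. We also derive a sum rule and reproduce a one-loop exact coupling of the gauge theory. Section 5 contains explicit results for the Pilch-Warner vacuum. We work in classical supergravity and in the probe approximation throughout.

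\section{The $\N=2^*$ background}

We split the directions transverse to the D3-branes into a plane with coordinates $v_1,v_2$ and an $\mathbb{R}^4$ with coordinates $y^a$. The flat metric of the latter is $\de y^2=\de\rho^2+\rho^2(\sigma_1^2+\sigma_2^2+\sigma_3^2)$, with $\de\sigma_1=2\sigma_2\wedge\sigma_3$. Let $V$ be the Hopf vector field dual to $\sigma_1$, and set
\begin{equation}
s=\tfrac12\rho^2,\qquad \omega=\de(s\,\sigma_1),\qquad \vol_4=\tfrac12\omega\wedge\omega .
\end{equation}
The form $\omega$ is constant and self-dual, and $\iota_V\omega=-\de s$. The constant anti-self-dual forms are invariant under $V$ and form a triplet of $SU(2)_R$.

The backgrounds are determined by a function $K(v_1,v_2,s)$ that solves
\begin{equation}\label{MA}
2sK_{ss}+\det K_{ij}=1,\qquad i,j=1,2 .
\end{equation}
Subscripts on $K$ denote derivatives. Away from the D3-brane sources, which lie at $s=0$, we require that $K$ is smooth, that $K_{ij}$ is positive definite and that $K_{ss}<0$. We abbreviate
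\begin{equation}
Z=-\frac{K_{ss}}{m^2},\quad D=\det K_{ij}=1+m^2\rho^2Z,\quad p=K_{11},\quad q=\frac{K_{1s}}{m},\quad \zeta=\sqrt{pZ},
\end{equation}
and $\eta_i=K_{ij}\de v_j$. In string frame, with $g_\text{s}$ scaled out, the fields are
\begin{equation}\label{bg}
\begin{aligned}
\de s_{10}^2&=e^{2A}\de x_{1,3}^2+\zeta\Big[\de\rho^2+\rho^2(\sigma_2^2+\sigma_3^2)+\frac{\rho^2\sigma_1^2+K_{ij}\de v_i\de v_j}{D}\Big],\\
e^{2A}&=\frac p\zeta,\qquad e^\Phi=\frac p{\sqrt D},\qquad C_0=\frac{K_{12}}{K_{11}},\qquad B=B_1,\qquad C_2=-B_2,\\
mB_i&=K_{is}\,\omega+(1-D^{-1})\,\eta_i\wedge\sigma_1 .
\end{aligned}
\end{equation}
The $5$-form is the self-dual completion of $\de Z^{-1}\wedge\vol_{1,3}$. Asymptotic $\text{AdS}_5\times\text{S}^5$ behaviour means
\begin{equation}\label{asym}
K=\tfrac12v^2+\tfrac14m^2R^4\log(\rho^2+v^2)+\text{const}+\dots,
\end{equation}
where the remainder decays and the expansion may be differentiated.

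For $K$ invariant under rotations of $v$, equation \eqref{MA} is the integrated form of the equation of \cite{PW2} for the function $c=v^{-1}\partial_vK$. The general form is suggested by dualizing the wrapped M5-brane solutions of \cite{FS} with the twisted periodicity of \cite{Witten}; see \cite{Mink} for related classifications. We claim no novelty for this class, but we verify it directly below.

The Pilch-Warner vacuum is given, in units $mR^2=1$, by
\begin{equation}\label{PWcoord}
\rho^2=\frac{h\cos^2\theta}{c^2-1},\qquad v_1+iv_2=\frac{\sin\theta\,e^{i\varphi}}{\sqrt{c^2-1}},\qquad h(c)=c-(c^2-1)\arccoth c,
\end{equation}
with $c>1$, and
\begin{equation}\label{PWK}
K_i=c\,v_i,\qquad K_s=\int_1^c\frac{\de c'}{h(c')} .
\end{equation}
To check this, let $X_1=\cos^2\theta+ch\sin^2\theta$ and $X_2=c\cos^2\theta+h\sin^2\theta$. From $\de h/\de c=2(ch-1)/(c^2-1)$ one finds $\partial_sc=-(c^2-1)^2/X_1$ and $\partial_{v_i}c=hv_i\partial_sc$. Hence \eqref{PWK} is integrable, with $D=cX_2/X_1$ and $m^2Z=(c^2-1)^2/(hX_1)$, and \eqref{MA} holds. The Einstein frame metric is that of \cite{PW2}. The fields $\Phi$, $C_0$, $B$ and $C_2$ are those listed in \cite{CD}, with $\varphi$ shifted by $\pi$.

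The simplification that we need comes from a Legendre transformation in $v_1$ alone,
\begin{equation}\label{Ydef}
Y=Y_1+iY_2=K_1+iv_2,\qquad L(Y_1,Y_2,s)=v_1Y_1-K .
\end{equation}
It gives $\de L=v_1\de Y_1-K_2\de Y_2-K_s\de s$ and $\eta_1=\de Y_1-mq\,\de s$. The second derivatives of $L$ are
\begin{equation}\label{Wdef}
L_{11}=\frac1p,\qquad L_{22}=-\frac Dp,\qquad L_{1s}=-\frac{mq}p,\qquad \frac{L_{ss}}{m^2}=Z+\frac{q^2}p\equiv W .
\end{equation}
In the Pilch-Warner vacuum
\begin{equation}\label{YPW}
Y=\frac{\sin\theta\,(c\cos\varphi+i\sin\varphi)}{\sqrt{c^2-1}} .
\end{equation}
At $\rho=0$ this is the conjugate of the Coulomb branch coordinate of \cite{BPP}. The sources form the enhan\c{c}on, which is the segment $-1\le Y\le1$ at $\rho=0$ \cite{BPP,EJP}.

From now on we use $(y^a,Y)$ as coordinates. We compare the internal tensor $E=g+B$ with the auxiliary configuration
\begin{equation}
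E_0=\zeta\big(\de y^2+p^{-1}|\de Y|^2\big)+q\,\omega,\qquad e^{\Phi_0}=p .
\end{equation}
Since $K_{ij}\de v_i\de v_j=(\eta_1^2+D\,\de Y_2^2)/p$, the two tensors differ only in the block spanned by $(\de\rho,\rho\sigma_1,\de Y_1)$. With $\mu=m\rho$, this block is
\begin{equation}\label{Eblock}
E=\frac1D\begin{pmatrix}\zeta(D+\mu^2q^2/p)&q&-\mu\zeta q/p\\-q&\zeta&-\mu Z\\-\mu\zeta q/p&\mu Z&\zeta/p\end{pmatrix},\qquad
E_0=\begin{pmatrix}\zeta&q&0\\-q&\zeta&0\\0&0&\zeta/p\end{pmatrix}.
\end{equation}
Multiplying out, with $D=1+\mu^2Z$, gives $E+E\beta E_0=E_0$, or
\begin{equation}\label{beta}
E^{-1}=E_0^{-1}+\beta,\qquad \beta=m\,(V\otimes\partial_{Y_1}-\partial_{Y_1}\otimes V).
\end{equation}
The densities $e^{-2\Phi}\sqrt{\det g}$ also agree. The two configurations are therefore related at each point by an $O(6,6)$ bivector transformation, of the kind used for deformed gauge theories in \cite{MPZ}. This is only an algebraic relation, since $\partial_{Y_1}$ is not an isometry and $E_0$ need not solve any field equation.

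To establish supersymmetry we use the following criterion \cite{GMPT,MS}. Let $\Psi_{1,2}$ be a compatible pair of normalized pure spinors, multiplied by $e^{-\Phi}e^B$. The background preserves the four associated supercharges if
\begin{equation}\label{susy}
\begin{gathered}
\de(e^{3A}\Psi_2)=0,\qquad \de(e^{2A}\im\Psi_1)=0,\\
\de(e^{4A}\re\Psi_1)=e^{4A}e^B\wedge *_6(F_1-F_3+F_5),
\end{gathered}
\end{equation}
where $F_k$ are the internal Ramond-Ramond fluxes. Their overall sign is tied to the orientation. If the Bianchi identities hold as well, all field equations follow \cite{KT}.

Let $J$ be any constant anti-self-dual K\"ahler form on $\mathbb{R}^4$, and $\Omega$ its holomorphic $2$-form. Then $E_0$ carries an $SU(3)$ structure with K\"ahler form $\zeta(J+p^{-1}\de Y_1\wedge\de Y_2)$ and $3$-form $\zeta^{3/2}p^{-1/2}\de Y\wedge\Omega$. The transformation \eqref{beta} acts on its pure spinors as $1+m\,\iota_V\iota_{\partial_{Y_1}}$, and it preserves compatibility and normalization. Using $J\wedge J=-2\vol_4$, $J\wedge\omega=\Omega\wedge\omega=0$ and \eqref{Wdef}, we obtain
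\begin{equation}\label{spinors}
\begin{aligned}
e^{3A}\Psi_2&=\de Y\wedge\Omega+m\,\iota_V\Omega,\\
e^{2A}\im\Psi_1&=J+\de v_1\wedge\de v_2-m^{-1}\omega\wedge\de L_s\wedge\de Y_2+W\vol_4\wedge\de Y_1\wedge\de Y_2,\\
e^{4A}\re\Psi_1&=\cC-(J\wedge\de Y_1+m\,\iota_VJ)\wedge\de Y_2,
\end{aligned}
\end{equation}
where
\begin{equation}\label{C}
\cC=Z^{-1}e^{q\omega}+p\,\vol_4 .
\end{equation}
Because $V$ preserves $J$ and $\Omega$, everything in \eqref{spinors} except $\cC$ is closed. The last equation of \eqref{susy} is thus independent of $J$. It is verified in the appendix, together with the Bianchi identities. The choices $J$ and $-J$ then give eight supercharges. Moreover, $\vol_{1,3}\wedge\cC$ is the electric part of $\sum_kC_k\wedge e^B$. It supplies to all orders the couplings to $C_4$, $C_6$ and $C_8$ that were treated at order $m^2$ in \cite{AELS}.

\section{D7-brane probes}

The probe extends along $x^\mu$ and $y^a$, and we denote these directions collectively by $\alpha,\beta$. Its fields are $Y$ and the field strength $F$, into which we absorb $2\pi\alpha'$. Asymptotically, $Y_1$ and $Y_2$ are the directions called $y^7$ and $y^4$ in \cite{AELS}. With $T_7^{-1}=(2\pi)^7g_\text{s}\alpha'^4$ the action is
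\begin{equation}\label{action}
S=-T_7\int e^{-\Phi}\sqrt{-\det(P[E]+F)}+T_7\int\vol_{1,3}\wedge P[\cC]\wedge e^F+S_\text{mag},
\end{equation}
where $E$ now includes the spacetime metric. The term $S_\text{mag}$ contains the Ramond-Ramond potentials without legs along $x^\mu$, so the worldvolume fields must supply all four $\de x^\mu$. It vanishes for Poincar\'e invariant configurations. At quadratic order it is a function of $y$ times $\epsilon^{\mu\nu\kappa\sigma}F_{\mu\nu}F_{\kappa\sigma}$, which is a total derivative. It therefore affects none of our results.

To evaluate the determinant we enlarge it to ten dimensions, as in \cite{Myers}. Let $\hat\imath=\hat1,\hat2$ label the directions $Y_1,Y_2$, and let $E^{\hat\imath\hat\jmath}$ be the inverse of $E_{\hat\imath\hat\jmath}$. Taking a Schur complement shows that
\begin{equation}
\begin{gathered}
\det(P[E]+F)=\det(E_{\hat\imath\hat\jmath})\,\det(\tilde E+\tilde F),\\
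\tilde E=\begin{pmatrix}E_{\alpha\beta}-E_{\alpha\hat k}E^{\hat k\hat l}E_{\hat l\beta}&E_{\alpha\hat k}E^{\hat k\hat\jmath}\\-E^{\hat\imath\hat k}E_{\hat k\beta}&E^{\hat\imath\hat\jmath}\end{pmatrix},\qquad
\tilde F=\begin{pmatrix}F_{\alpha\beta}&\partial_\alpha Y_j\\-\partial_\beta Y_i&0\end{pmatrix}.
\end{gathered}
\end{equation}
Here $\det(E_{\hat\imath\hat\jmath})=\zeta^2/(p^2D)$ and $\tilde E_{\hat2\hat2}=p/\zeta$. The block \eqref{Eblock} turns into
\begin{equation}
\tilde E=\begin{pmatrix}\zeta&q&-\mu q\\-q&\zeta&-\mu\zeta\\\mu q&-\mu\zeta&p/\zeta+\mu^2\zeta\end{pmatrix}.
\end{equation}
We add $\mu$ times the second row to the third row, and do the same with the columns. This removes $\mu$ from $\tilde E$. What remains is $\zeta\delta_{ab}+q\omega_{ab}$ along $y^a$, and $(p/\zeta)\eta_{IJ}$ along the six directions $I=(\mu,\hat1,\hat2)$. The same operation turns $\tilde F$ into $\FF$, with $\FF_{\alpha\beta}=F_{\alpha\beta}$ and
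\begin{equation}\label{FF}
\FF_{\alpha\hat1}=\partial_\alpha Y_1+mF_{\alpha b}V^b,\qquad \FF_{\alpha\hat2}=\partial_\alpha Y_2,\qquad \FF_{\hat1\hat2}=mV^a\partial_aY_2 .
\end{equation}
We pass to orthonormal frames by defining the antisymmetric matrix
\begin{equation}
\cM_{ab}=\frac{F_{ab}+q\,\omega_{ab}}\zeta,\qquad \cM_{Ia}=\frac{\FF_{Ia}}{\sqrt p},\qquad \cM_{IJ}=\frac\zeta p\,\FF_{IJ},
\end{equation}
and we write $\cM_4$ for its $ab$ block. The prefactors of the square root combine to $p$. By \eqref{C}, the Wess-Zumino density is $p\,\vol_4+(F+q\omega)^2/2Z$. Hence, without approximation,
\begin{equation}\label{exact}
S-S_\text{mag}=-T_7\int\de^4x\,\de^4y\;p\,\Big[\sqrt{-\det(\eta+\cM)}-1-\Pf\cM_4\Big].
\end{equation}
The combinations \eqref{FF} are those of gauge theory in the $\Omega$-background \cite{NO}. They are known to arise on D-branes in the fluxtrap deformation of flat space \cite{HOR}. Equation \eqref{exact} shows that they survive the full backreaction of the D3-branes, which enters only through $p$, $q$ and $Z$.

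Consider now any Poincar\'e invariant configuration $Y(y)$, $F_{ab}(y)$, with no symmetry assumed in $y$. Then $\cM$ reduces to a real antisymmetric $6\times6$ matrix, and $\det(1+\cM)$ is the sum of the squared Pfaffians of its principal submatrices. We keep those of size $0$ and $2$, and that of $\cM_4$. Write $|F|^2=\frac12F_{ab}F_{ab}$, and let $\pm$ denote self-dual and anti-self-dual parts in the flat metric. Using $2\Pf\cM_4=|\cM_4^+|^2-|\cM_4^-|^2$ and $\omega^-=0$, we get
\begin{equation}\label{bound}
\det(1+\cM)\ge(1+\Pf\cM_4)^2+\frac{2|F^-|^2}{pZ}+\frac{|\de Y_1-m\,\iota_VF|^2+|\de Y_2|^2}p .
\end{equation}
The omitted terms vanish when the last fraction does. The energy density
\[
\cE=p\,\big[\sqrt{\det(1+\cM)}-1-\Pf\cM_4\big]
\]
is therefore non-negative. Since $F^-=0$ implies $\Pf\cM_4\ge0$, it vanishes if and only if
\begin{equation}\label{BPS}
F^-=0,\qquad \de Y_1=m\,\iota_VF,\qquad \de Y_2=0 .
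\end{equation}
These equations do not involve $K$.

They are also the conditions for $\N=2$ supersymmetry. By \cite{MS}, a probe preserves the supercharges associated with $\Psi_1$ if and only if its Born-Infeld density equals the top component of $P[e^{4A}\re\Psi_1]\wedge e^F$. If \eqref{BPS} holds, the $J$-dependent term in the last line of \eqref{spinors} pulls back to zero, so this is true for every $J$. Conversely, the average of the conditions for $J$ and $-J$ is $\cE=0$.

A smooth closed self-dual form on $\mathbb{R}^4$ has harmonic components, so it vanishes if it decays at infinity. The only smooth solutions of \eqref{BPS} with $F\to0$ are thus
\begin{equation}\label{sol}
F=0,\qquad Y=K_1+iv_2=\hat Y\equiv2\pi\alpha'\mq .
\end{equation}
The identification of $\mq$ follows because $Y\to v_1+iv_2$ at the boundary. Any complex $\hat Y$ is allowed for which this surface stays in the smooth region. For each such value, \eqref{sol} is the unique minimum of the energy among the smooth configurations considered above with the same boundary values. In the Pilch-Warner vacuum it reads
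\begin{equation}\label{solPW}
\sin\theta\,(c\cos\varphi+i\sin\varphi)=\hat Y\sqrt{c^2-1},\qquad \hat Y\in\mathbb{C}\setminus[-1,1].
\end{equation}
For imaginary $\hat Y$ this is the solution of \cite{CD}. For all other phases $P[B]\ne0$, and off the two axes the brane also bends in $\varphi$.

Both $\cE$ and its first variation vanish pointwise on \eqref{sol}. The regularized on-shell action is therefore zero for every cutoff and every $\mq$, and so is its derivative with respect to $\mq$, the quark condensate. Another smooth gauge for the Ramond-Ramond potentials only adds a boundary term at the cutoff. The gauge \eqref{C} thus already contains the counterterms of the supersymmetric scheme.

In \cite{CD} the action was found to contain a non-trivial function of $\mq$ coming from the tip of the brane. The difference can be traced to a sign. On their solution, the Born-Infeld and Wess-Zumino integrands in their equation (39) are $-c\,\partial_c(\rho^4/4)$ and $\rho^4/4$. The action contains the difference of the two, which is the total derivative $-\partial_c(c\rho^4/4)$ and receives nothing from the tip. The integrand of their equation (46) is instead, up to an overall sign, the sum. As a check, the remaining boundary term $c\rho^4/4$ reduces in $\text{AdS}_5\times\text{S}^5$ to the boundary volume element times
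\[
\tfrac14\cos^4\theta=\tfrac14-\tfrac12\theta^2+\tfrac5{12}\theta^4+\dots
\]
This is cancelled by the counterterms of \cite{KOS}, including their finite one.

\section{The meson spectrum}

We expand \eqref{exact} around \eqref{sol}. The bracket is of second order in $\FF$ for every $Y$, so $p$, $q$ and $Z$ can be evaluated at $\hat Y$. On the solution $\sqrt{\det(1+\cM_4)}=W/Z$, and the symmetric part of $(1+\cM_4)^{-1}$ is $Z/W$ times the identity. These two facts fix the terms quadratic in $\cM_{IJ}$ and $\cM_{Ia}$. The remaining term follows from \eqref{bound}, which is an equality when only $\cM_4$ is present. The result is
\begin{equation}\label{quad}
S_2=-T_7\int\de^4x\,\de^4y\,\Big[\frac W4\,\FF_{IJ}\FF^{IJ}+\frac12\,\FF_{Ia}\FF^{Ia}+\frac{|F^-|^2}W\Big],
\end{equation}
with flat contractions. The background enters only through the positive function $W(\rho)$ of \eqref{Wdef}, taken at $Y=\hat Y$. It falls off as $R^4/\rho^4$.

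To decouple the modes, we define
\begin{equation}
\cA_I=(A_\mu,\ \delta Y_1+m\,\iota_VA,\ \delta Y_2),\qquad \partial_I=(\partial_\mu,\ m\mathcal{L}_V,\ 0),
\end{equation}
where $\mathcal{L}_V$ is the Lie derivative. Then \eqref{FF} becomes $\FF_{IJ}=\partial_I\cA_J-\partial_J\cA_I$ and $\FF_{Ia}=\partial_IA_a-\partial_a\cA_I$. With $\cD=F^-/W$, the equations of motion are
\begin{equation}\label{eom}
W\partial^J\FF_{JI}+\partial_a\FF_{aI}=0,\qquad \partial^I\FF_{Ib}+2\partial_a\cD_{ab}=0 .
\end{equation}
Mesons are the smooth solutions without sources at the boundary, which means that $\FF$ and $\cD$ tend to zero as $\rho\to\infty$. On a mode of mass $M$ with $\mathcal{L}_V=in$, the operator $\partial^I\partial_I$ takes the value $\Lambda=M^2-n^2m^2$.

For $\Lambda\ne0$ the condition $\partial^I\cA_I=0$ fixes the gauge completely. The second equation in \eqref{eom} then gives
\begin{equation}\label{AD}
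A_b=-\frac2\Lambda\,\partial_a\cD_{ab},
\end{equation}
so that $\partial_bA_b=0$. The first equation now says that each of the five independent components of $\cA_I$ obeys
\begin{equation}\label{master}
-\partial_a\partial_a\psi=\Lambda\,W\psi .
\end{equation}
For any anti-self-dual $\cD$, the field \eqref{AD} has $F^-=-\Lambda^{-1}\partial_a\partial_a\cD$. The relation $F^-=W\cD$ is therefore \eqref{master} again, for each of the three components of $\cD$. Conversely, any decaying solutions of \eqref{master} for these eight components define a solution of \eqref{eom}.

There are no modes with $\Lambda=0$. In that case the curls of \eqref{eom} show that $\FF_{IJ}$ and $\cD$ are harmonic, and hence zero. The one-forms $\FF_{Ia}\de y^a$ are then co-closed with self-dual exterior derivative, and $F_{ab}$ is closed and self-dual. They too are harmonic and vanish.

We now decompose $\psi$ into harmonics of degree $\ell$ on $\text{S}^3$. The radial Green function of $-\partial_a\partial_a$, with respect to the measure $\rho^3\de\rho$, is $G_\ell=\rho_<^\ell\,\rho_>^{-\ell-2}/(2\ell+2)$. The numbers $1/\Lambda$ are the eigenvalues of the positive operator $W^{1/2}G_\ell W^{1/2}$. Its trace is $\int W\de s/(2\ell+2)$, which is finite. The eigenvalues thus form a sequence $0<\Lambda_{0\ell}<\Lambda_{1\ell}<\dots$, and the complete bosonic spectrum is
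\begin{equation}\label{spectrum}
M^2=\Lambda_{k\ell}+n^2m^2,\qquad k,\ell\ge0,\qquad n=-\ell,-\ell+2,\dots,\ell .
\end{equation}
Each $(k,\ell,n)$ contains a massive vector and two scalars of $SU(2)_R$ spin $\frac\ell2$, and further scalars in $\frac\ell2\otimes1$. In particular, the spectrum is discrete and gapped.

The trace can be evaluated exactly, because $m^2W\de s=\de L_s=-\de K_s$ along the brane. By \eqref{asym}, $K_s$ vanishes at infinity, and we obtain the sum rule
\begin{equation}\label{sumrule}
\sum_{k=0}^\infty\frac1{\Lambda_{k\ell}}=\frac{K_s\big|_{\rho=0,\,Y=\hat Y}}{2(\ell+1)\,m^2} .
\end{equation}

The next moment of $W$ can be compared with the gauge theory. According to \eqref{quad}, a slowly varying external gauge field for the flavour $U(1)$ acquires a kinetic term with coefficient
\begin{equation}
\frac1{g_\text{f}^2}=\frac N{4\pi^2R^4}\int_0^{\rho_\text{max}}W\rho^3\de\rho=\frac N{2\pi^2m^2R^4}\Big[sL_s-L\Big]_0^{s_\text{max}} .
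\end{equation}
We have $2\partial_YL=v_1+iK_2$. As $s\to\infty$ this tends to $Y$, and $s\,\partial_YL_s$ tends to zero. When the cutoff is removed we therefore get
\begin{equation}\label{dgf}
2\partial_Y\,g_\text{f}^{-2}=\frac N{2\pi^2m^2R^4}\,f(Y),\qquad f=2\partial_YL\big|_{s=0}-Y .
\end{equation}
At $s=0$ we have $D=1$, so $L$ is harmonic by \eqref{Wdef}. Thus $f$ is holomorphic, it vanishes at infinity, and $\re f'=e^{-\Phi}-1$.

The dilaton at $\rho=0$ is the coupling on a D3-brane probe, and it identifies the vacuum. If $a_1,\dots,a_N$ are the eigenvalues of the adjoint scalar, then \cite{BPP}
\[
e^{-\Phi}-1=\frac{m^2R^4}{2N}\re\sum_j\frac1{(Y-2\pi\alpha'a_j)^2} .
\]
This determines $f$ in the region exterior to the sources. Integrating \eqref{dgf} gives
\begin{equation}
\frac1{g_\text{f}^2}=\frac1{4\pi^2}\sum_{j=1}^N\log\frac{\Lambda_\text{UV}}{|\mq-a_j|},
\end{equation}
with $\Lambda_\text{UV}$ independent of $\mq$. This is the one-loop result for $N$ hypermultiplets of masses $|\mq-a_j|$, including its coefficient. In the Pilch-Warner vacuum one finds $f=\sqrt{Y^2-1}-Y$, which corresponds to the semicircle distribution of \cite{BPP}.

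\section{Mesons in the Pilch-Warner vacuum}

We return to units $mR^2=1$ and parametrize the quark mass by
\begin{equation}
\hat Y=\frac{2\pi\mq}{m\sqrt\lambda}=\cosh(\xi+i\varphi_0),\qquad \xi>0 .
\end{equation}
The curves of constant $\xi$ are ellipses with foci at the ends of the enhan\c{c}on. The brane \eqref{solPW} closes off at $c=\coth\xi$, so the sum rule becomes
\begin{equation}
\sum_{k=0}^\infty\frac{m^2}{\Lambda_{k\ell}}=\frac1{2(\ell+1)}\int_1^{\coth\xi}\frac{\de c}{c-(c^2-1)\arccoth c} .
\end{equation}
The sum is constant on each ellipse.

To study individual levels, we put $\epsilon=1/\sinh^2\xi$ and $c^2-1=\epsilon t$, with $0<t\le1$. Equations \eqref{PWcoord}, \eqref{PWK} and \eqref{solPW} give
\begin{equation}
\rho^2=\frac{1-t}{\epsilon t}\,h\,\Big(\frac{\cos^2\varphi_0}{c^2}+\sin^2\varphi_0\Big),\qquad m^2W\de s=-\frac\epsilon2(1+\delta)\,\de t,
\end{equation}
and
\begin{equation}
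w\equiv-\frac{\de\log\rho^2}{\de t}=\frac{1+(1-t)(\delta+\gamma)}{t(1-t)},
\end{equation}
where
\begin{equation}
\delta=\frac1{ch}-1,\qquad \gamma=\frac{\epsilon t\cos^2\varphi_0}{(1+\epsilon t)(1+\epsilon t\sin^2\varphi_0)} .
\end{equation}
We write the radial part of $\psi$ as $\chi(t)/\rho$. The $\Lambda_{k\ell}$ are then the min-max values of
\begin{equation}\label{Rayleigh}
4m^2\sinh^2\xi\;\frac{\int_0^1\big[w^{-1}\chi'^2+\frac14(\ell+1)^2w\,\chi^2\big]\de t}{\int_0^1(1+\delta)\,\chi^2\,\de t} .
\end{equation}
For $\delta=\gamma=0$ the quotient belongs to the associated Legendre equation of order $\ell+1$ in the variable $2t-1$. Its eigenvalues are $(k+\ell+1)(k+\ell+2)$, as in the $\N=4$ spectrum of \cite{KMMW}.

The series
\[
ch=\sum_{j\ge0}\frac{2\,c^{-2j}}{(2j+1)(2j+3)}
\]
shows that $\frac23\le ch\le1$. Hence $0\le\delta\le\frac12$. Since also $0\le\gamma\le1$, we have $1\le t(1-t)w\le\frac52$. The numerator of \eqref{Rayleigh} thus lies between $\frac25$ and $\frac52$ times its Legendre value, and the denominator between $1$ and $\frac32$ times its Legendre value. The min-max principle gives
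\begin{equation}\label{twosided}
\frac4{15}\le\frac{\Lambda_{k\ell}}{4m^2\sinh^2\xi\,(k+\ell+1)(k+\ell+2)}\le\frac52
\end{equation}
for all $k$ and $\ell$, and for every complex quark mass off the enhan\c{c}on.

The scale of the spectrum is therefore $m\sinh\xi$, which is set by the minor semi-axis of the ellipse through $\hat Y$. The gap closes if and only if $\mq$ approaches the real segment $|\mq|\le m\sqrt\lambda/2\pi$. Near an interior point $\sinh\xi\simeq|\hat Y_2|/(1-\hat Y_1^2)^{1/2}$, so the gap closes linearly in the distance. Along the real axis $\sinh\xi=(\hat Y^2-1)^{1/2}$, so it closes as a square root. In these limits each level \eqref{spectrum} tends to $|n|m$. In particular, at leading order in $1/\lambda$ the adjoint mass leaves no meson gap as $\mq\to0$.

For heavy quarks $\epsilon$ is small. Uniformly in $t$,
\begin{equation}
\delta=\frac{\epsilon t}2\Big(\log\frac4{\epsilon t}-2\Big)+\mathcal{O}(\epsilon^2\log^2\epsilon),\qquad \gamma=\epsilon t\cos^2\varphi_0+\mathcal{O}(\epsilon^2).
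\end{equation}
Both quadratic forms in \eqref{Rayleigh} then change by a relative amount $\mathcal{O}(\epsilon\log\epsilon)$. First order perturbation theory applies, with error $\mathcal{O}(\epsilon^2\log^2\epsilon)$. The unperturbed ground state has $\chi^2=6t(1-t)$ and quotient $2$. It obeys $\chi^2/(4t(1-t))-t(1-t)\chi'^2=\chi^2$, so the quotient shifts by
\begin{equation}
\int_0^1 6t(1-t)\big[(1-t)\gamma-(1+t)\delta\big]\de t=\epsilon\Big(\frac15\cos^2\varphi_0-\frac25\log\frac4\epsilon+\frac{44}{75}\Big)+\mathcal{O}(\epsilon^2\log^2\epsilon).
\end{equation}
With $|\hat Y|^2=\sinh^2\xi+\cos^2\varphi_0$, the mass of the lightest meson multiplet is
\begin{equation}\label{heavy}
M_0^2=\frac{32\pi^2|\mq|^2}\lambda-m^2\Big[\frac{16}5\log\frac{4\pi|\mq|}{m\sqrt\lambda}+\frac{36}5\cos^2(\arg\mq)-\frac{176}{75}\Big]+\mathcal{O}\Big(\frac{m^2\log^2|\hat Y|}{|\hat Y|^2}\Big).
\end{equation}
In the exact background, this replaces the numerical relation $M^2=b\,\mq^2+c$ of \cite{AELS}. The offset depends on the phase of $\mq$, is negative for heavy quarks, and grows logarithmically. The logarithm comes from that in $h$, which reflects the source for the dimension two scalar mass operator. The order $m^2$ metric used in \cite{AELS} contains only powers of the radius and lacks this term.

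The results of sections 3 and 4 hold for any solution $K$ with the properties stated in section 2. We have not addressed the existence of $K$ for a prescribed eigenvalue distribution. We have also not treated quark masses on the enhan\c{c}on itself, where the probe meets the singularity and supergravity no longer applies.

\appendix
\section{The Ramond-Ramond fluxes}

We verify the last equation of \eqref{susy} and the Bianchi identities. Here we use the coordinates $(y,v)$, with $\partial_i=\partial/\partial v_i$, a prime for $\partial_s$, and $\nabla=\partial_2-C_0\partial_1$. The internal metric divided by $\zeta$ has the oriented orthonormal frame
\begin{equation}
e^0,\dots,e^5=\de\rho,\ \ \frac{\rho\sigma_1}{\sqrt D},\ \ \rho\sigma_2,\ \ \rho\sigma_3,\ \ \frac{\eta_1}{\sqrt{pD}},\ \ \frac{\de v_2}{\sqrt p} .
\end{equation}
Its Hodge star $\star$ is defined by $\alpha\wedge\star\alpha=|\alpha|^2e^{012345}$. The fluxes are
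\begin{equation}
F_1=\de C_0,\qquad F_3=\de C_2+C_0\,\de B,\qquad F_5=\star\,\de Z .
\end{equation}
For a function $f(v,s)$ we have $\de f=\rho f'e^0+\sqrt{D/p}\,\partial_1f\,e^4+\sqrt p\,\nabla f\,e^5$. The definitions and \eqref{MA} imply
\begin{equation}\label{ids}
\begin{gathered}
m\,\partial_1q=p',\qquad m\nabla q=p\,C_0',\qquad m\rho^2q'=-\partial_1D,\\
p\,\partial_1C_0=\nabla p,\qquad p\nabla C_0=\partial_1(D/p).
\end{gathered}
\end{equation}

We write $B=q\omega+Zb$, where $\omega=\sqrt D\,e^{01}+e^{23}$ and $b=-m\rho\sqrt p\,e^{14}$. Then $e^{-B}\wedge\de\cC=G_1+G_3+G_5$, with
\begin{equation}
G_1=\de Z^{-1},\qquad G_3=\frac{\de q\wedge\omega+b\wedge\de Z}Z,\qquad G_5=\de p\wedge\vol_4-b\wedge\omega\wedge\de q .
\end{equation}
Equation \eqref{susy} requires
\[
G_1=Z^{-2}\star F_5,\qquad G_5=p^2\star F_1,\qquad G_3=-(p/Z)\star F_3 .
\]
The first relation holds because $\star^2=-1$ on odd forms. By \eqref{ids}, both sides of the second equal
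\begin{equation}
\rho p^2C_0'\,e^{12345}+\sqrt{pD}\,\nabla p\;e^{01235}-p^{3/2}\partial_1(D/p)\,e^{01234} .
\end{equation}
For the third we differentiate \eqref{bg} and use \eqref{MA}:
\begin{equation}\label{dB}
m\,\de B_i=\big[s\eta_i'-(1-D^{-1})\eta_i-\tfrac12\partial_iD\,\de s\big]\wedge\de\sigma_1-\de(\eta_i/D)\wedge\sigma_1 .
\end{equation}
With $\eta_2-C_0\eta_1=(D/p)\de v_2$ and $U=(D/p)'-2m^2Z/p$, we find
\begin{align}
-mF_3&=\frac{\partial_1D}{p\rho}e^{145}-\frac{\nabla D}\rho e^{023}+\sqrt{pD}\big[C_0'e^{234}+(p^{-1})'e^{015}\big]+\sqrt p\big[C_0'e^{014}+Ue^{235}\big],\nonumber\\
\frac{mZ}pG_3&=-\frac{\partial_1D}{p\rho}e^{023}-\frac{\nabla D}\rho e^{145}+\sqrt{pD}\big[C_0'e^{015}-(p^{-1})'e^{234}\big]+\sqrt p\big[C_0'e^{235}-Ue^{014}\big].
\end{align}
The second line is the Hodge dual of the first, term by term.

The Bianchi identities for $F_1$ and $F_3$ hold by construction. The remaining one is $\de F_5=-\de B\wedge F_3=\de B_1\wedge\de B_2$. With $K^{ij}$ the inverse of $K_{ij}$, its left side is
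\begin{equation}\label{dF5}
\de\star\de Z=\Big[\frac2s\Big(\frac{s^2Z'}D\Big)'+\partial_i(K^{ij}\partial_jZ)\Big]\vol_4\wedge\de v_1\wedge\de v_2 .
\end{equation}
From \eqref{dB}, its right side is
\begin{equation}\label{HH}
\frac1{m^2s}\Big[\frac{2s\det K_{ij}'}D-\frac{sD'^2}{D^2}+\frac{(D-1)D'}{D^2}-\frac{K^{ij}\partial_iD\,\partial_jD}{2D}\Big]\vol_4\wedge\de v_1\wedge\de v_2 .
\end{equation}
In \eqref{dF5} we insert $m^2Z=(D-1)/2s$ and use $\partial_i(DK^{ij})=0$, together with
\[
D''=2\det K_{ij}'-\frac D{2s}K^{ij}\partial_i\partial_jD,
\]
which follows from \eqref{MA}. The result is \eqref{HH}.

\end{document}
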